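\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\Ags}{\mathit{Ags}}
\newcommand{\wpre}{\mathit{wpre}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\En}{\mathrm{En}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\fl}{\mathit{fl}}
\newcommand{\oo}{\widehat{o}}
\newcommand{\mv}[1]{\xrightarrow{#1}}
\newcommand{\ch}{\mathtt{ch}}
\newcommand{\while}[2]{\mathtt{while}\:#1\:\mathtt{do}\:#2}
\newcommand{\ite}[3]{\mathtt{if}\:#1\:\mathtt{then}\:#2\:\mathtt{else}\:#3}

\newenvironment{proof}{\par\noindent{\em Proof.}}{\hfill $\Box$ \par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Verifying and Refuting Equilibria \\ of Programmed Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pauly extended Hoare's calculus to programs in which several agents make choices, and proved it sound and complete for the existence of subgame-perfect equilibria. His theorem assumes an outcome that is worst for everybody, lets the verifier choose the payoffs of nonterminating runs, and treats assertions as sets rather than formulas. We give a calculus that is sound and complete for arbitrary preference preorders and arbitrary payoff conditions on the traces of nonterminating runs, for Nash as well as subgame-perfect equilibria. For Muller conditions with countably many or real-valued outcomes, the calculus is complete relative to least fixed-point logic, and so is a dual calculus that refutes equilibria. First-order assertions do not suffice over arithmetic, where we determine the exact complexity of validity. For unrestricted preferences, no calculus is complete even relative to infinitary logic.
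\end{abstract}

\section{Introduction}

The rules of an auction or a negotiation can be written down as a program. A prediction about rational participants then becomes a property of that program. Pauly \cite{Pauly} turned this observation into a verification method. He added simultaneous choice to the WHILE-language and read a Hoare triple \cite{Hoare} as the claim that a game has a subgame-perfect equilibrium (SPE) with a given outcome. His main theorem states that Hoare's rules, with one further axiom for choice, are sound and complete under this reading.

The theorem has three restrictions. It assumes an outcome that is worst for all agents, which the integers and the reals do not have. It lets the verifier pick the outcomes of infinite runs, although in a negotiation the outcome of perpetual disagreement is part of the problem. Finally, it only establishes equilibria and cannot exclude unwanted ones. Pauly also left two questions. One is whether other equilibrium notions can be treated, his rules being incomplete for Nash equilibria. The other is whether sets of states can be replaced by first-order formulas, as in Cook's relative completeness theorem \cite{Cook}.

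We remove the restrictions and answer the two questions. Sections \ref{games} and \ref{correct} define the games and the correctness assertions, and reduce Nash equilibria to SPEs by a change of outcomes. Three results follow. First, section \ref{calculus} gives a sound and complete calculus with no assumption on the preference preorders or on the payoffs attached to infinite traces (theorems \ref{sound} and \ref{complete}). Pauly's theorem is a special case. Second, section \ref{intensional} makes the calculus syntactic and adds a dual calculus for showing that certain outcomes arise in no equilibrium. Both are complete relative to least fixed-point logic (LFP) for Muller conditions under a hypothesis we call tameness (theorem \ref{main}). Tameness holds for all countable outcome sets and for all real payoff vectors, and Nash equilibria do not need it. Third, section \ref{apps} shows that these results cannot be had more cheaply. Pauly's rules are unsound over the integers. Without tameness, no calculus is complete relative to LFP (theorem \ref{nologic}). Over arithmetic, validity is $\Sigma^1_1$-complete already in Pauly's setting, and it rises to the second and third levels of the fixed-point hierarchy when his assumptions are dropped (theorem \ref{complexity}). In particular, his second question has a negative answer for first-order logic.

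Later work on equilibria of infinite games has mostly taken place outside program logic. Coinductive proof principles were studied by Abramsky and Winschel \cite{AW}. Flesch and Predtetchinski \cite{FP} characterised the SPE plays of Borel games with perfect information and finitely many payoffs. Brice, van den Bogaard and Raskin \cite{BBR} gave a fixed-point characterisation that covers mean-payoff games. Closest to section \ref{intensional} is the Prover--Challenger game of Meunier \cite{Meunier}. Bruy\`ere, Grandmont, Meunier and Raskin \cite{BGMR} recently extended it to turn-based games on finite graphs with finitely many $\omega$-regular payoffs, not even assuming transitive preferences. We borrow from that game the recording of the last deviator and the division of plays into three types. Here, however, moves are simultaneous and there may be infinitely many states and outcomes. An agent can then push her payoff down forever, and this is the source of both the unsoundness and the need for tameness.

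Several other ingredients are known. Promised continuation outcomes go back to Abreu, Pearce and Stacchetti \cite{APS}, and tracking possible deviators for Nash equilibria is the idea of the suspect game \cite{BBMU}. Our ranks are the signatures of Streett and Emerson \cite{SE}. Ordinal variants and fixed-point assertions were used by Apt and Plotkin \cite{AP} for countable nondeterminism, and the connection between zero-sum game logic and fixed-point logic is developed in \cite{AEP}.

\section{Mechanisms and Their Games}
\label{games}

We recall the language MPL of \cite{Pauly}. Terms $t$ and quantifier-free guards $B$ come from a first-order signature, and mechanisms are given by
\[ \gamma ::= x:=t \mid \gamma;\gamma \mid \ite{B}{\gamma}{\gamma} \mid \while{B}{\gamma} \mid \ch_A((x_i)_{i\in A}). \]
In the last construct, the agents in the nonempty set $A\subseteq\Ags$ simultaneously choose values for distinct variables $x_i$. A mechanism has {\em perfect information} if each such $A$ is a singleton. Agents not mentioned in a mechanism never move, so we take $\Ags$ to be finite and nonempty.

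Fix an interpretation with domain $D$, and let $S$ be the set of states, i.e., of assignments of elements of $D$ to the variables. We write $\Lambda$ for the empty mechanism and identify $\Lambda;\gamma$ with $\gamma$. A {\em context} is an expression $E=(\cdots([\,];\gamma_1);\cdots);\gamma_n$ with $n\ge0$. Each mechanism other than $\Lambda$ is uniquely of the form $E[\delta]$ with $\delta$ not a composition. The configuration $(E[\delta],s)$ has the following successors:
\[ \begin{array}{|l|l|}
\hline
\delta & \mbox{successors} \\ \hline
x:=t & (E[\Lambda],s^x_t) \\
\ite{B}{\gamma_1}{\gamma_2} & (E[\gamma_1],s) \mbox{ if } s\models B, \mbox{ otherwise } (E[\gamma_2],s) \\
\while{B}{\gamma} & (E[\gamma;\delta],s) \mbox{ if } s\models B, \mbox{ otherwise } (E[\Lambda],s) \\
\ch_A((x_i)_{i\in A}) & (E[\Lambda],s_a) \mbox{ for every } a\in D^A \\ \hline
\end{array} \]
Here $s^x_t$ gives $x$ the value of $t$, and $s_a$ gives each $x_i$ the value $a_i$. The transition from a loop whose guard is true is a {\em loop entry}. Transitions that are neither loop entries nor choices are {\em silent}. Only finitely many mechanisms, the {\em control points} of $\gamma$, can be reached from $\gamma$, even if guards are ignored.

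The {\em histories} of the game $G(\gamma,s)$ are the finite transition sequences from $(\gamma,s)$, and its {\em runs} are the maximal sequences. Every transition except a loop entry shortens the mechanism, so an infinite run has infinitely many loop entries. The sequence of states at these entries is the {\em trace} of the run.

An {\em outcome space} is a nonempty set $O$ with a preorder $\ge_i$ for each agent $i$. An {\em outcome function} $\oo$ maps runs to $O$. A strategy profile $\sigma$ prescribes a tuple $a\in D^A$ at every history that ends at a choice. If $b\ne a$ is played there instead, we speak of a {\em deviation by} $\Delta(a,b)=\{i\mid a_i\ne b_i\}$. Let $v(h)$ be the outcome of the run that extends the history $h$ without further deviations. The profile $\sigma$ is an {\em SPE} if
\begin{equation}\label{spe}
v(h)\ge_i\oo(r) \quad\mbox{whenever $r$ extends $h$ and all deviations after $h$ are by $\{i\}$.}
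\end{equation}
It is a {\em Nash equilibrium} if (\ref{spe}) holds for the initial history. Its {\em outcome} is the value of $v$ at the initial history. Strategies are pure throughout, and we use the axiom of choice freely.

\section{Correctness Assertions}
\label{correct}

\subsection{Establishing and Excluding Outcomes}

Pre- and postconditions are sets $P,Q\subseteq S\times O$. To these we add a {\em divergence condition} $Z\subseteq S^\omega\times O$. An outcome function is {\em admissible} if $(s',\oo(r))\in Q$ for each finite run $r$ with last state $s'$, and $(\tau,\oo(r))\in Z$ for each infinite run $r$ with trace $\tau$. Let
\[ \wpre(\gamma,Q,Z)=\{(s,o)\mid G(\gamma,s)\mbox{ has an SPE with outcome $o$ for some admissible }\oo\}. \]
The {\em positive assertion} $\{P\}\gamma\{Q\}_Z$ is valid if $P\subseteq\wpre(\gamma,Q,Z)$. The {\em negative assertion} $\langle P\rangle\gamma\langle Q\rangle_Z$ is valid if $P\cap\wpre(\gamma,Q,Z)=\emptyset$. Together, $\{P\}\gamma\{Q\}_Z$ and $\langle\overline P\rangle\gamma\langle Q\rangle_Z$ say that the equilibrium outcomes are exactly those in $P$, which is what full implementation requires.

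We identify a set $Z\subseteq O$ with the condition $S^\omega\times Z$. Pauly considers positive assertions for the {\em free} condition $Z=O$, where $O=D$ has an element that is worst for all agents. Under the free condition, every positive assertion about $\while{true}{x:=x}$ is valid. The condition $Z=\{d\}$ prescribes a disagreement outcome, and $Z=\emptyset$ demands termination. General conditions can express parity or mean-payoff objectives.

\subsection{Nash Equilibria}

Assertions about Nash equilibria are defined in the same way. They need no separate calculus, provided we are willing to change the outcome space. Let
\[ O^N=\{(o,e,C)\in O\times O\times 2^{\Ags}\mid e\ge_i o\mbox{ for all }i\in C\}, \]
and put $(o,e,C)\ge_i(o',e',C')$ iff $i\notin C$, or else $i\in C'$ and $e'=e$. This is a preorder in which strictly descending sequences have at most two terms. Let $Q^N$ and $Z^N$ impose $Q$ and $Z$ on the first component.

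\begin{lemma}[Nash Reduction]\label{nash}
The game $G(\gamma,s)$ has a Nash equilibrium with outcome $o$ for some outcome function admissible for $Q$ and $Z$ iff $(s,(o,o,\Ags))\in\wpre(\gamma,Q^N,Z^N)$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a Nash equilibrium for $\oo$ with outcome $o$. For a run $r$, let $C(r)$ be the set of agents $i$ such that all deviations in $r$ are by $\{i\}$. By the Nash property, $\oo^N(r)=(\oo(r),o,C(r))$ lies in $O^N$. This outcome function is admissible and gives $\sigma$ the outcome $(o,o,\Ags)$. To check (\ref{spe}), let $r_h$ be the run that follows $\sigma$ after $h$. If $i\notin C(r_h)$, there is nothing to prove. Otherwise, every run $r$ considered in (\ref{spe}) has $i\in C(r)$, and the second components agree.

Conversely, take an SPE over $O^N$ with outcome $(o,o,\Ags)$. A run in which only $i$ deviates has an outcome $(o',o,C')$ with $i\in C'$, so $o\ge_i o'$. Hence the profile is a Nash equilibrium for the first components.
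\end{proof}

\section{A Calculus for Arbitrary Payoffs}
\label{calculus}

\subsection{Ledgers and Rules}

Pauly's calculus carries a promised outcome through the program. We carry a token, which consists of a promise and possibly further information. A {\em ledger} consists of a set $W$ of {\em tokens}, some of them {\em initial}, a {\em promise} map $\pi:W\to O$, and labelled edges between tokens. A label is either a state or a nonempty set of agents, and in the second case we have a {\em deviation edge}. We require that
\begin{equation}\label{local}
w\mv{s}w'\mbox{ implies }\pi(w)=\pi(w'),\qquad w\mv{\{i\}}w'\mbox{ implies }\pi(w)\ge_i\pi(w').
\end{equation}
A {\em path} is an infinite sequence of edges $w_0\to w_1\to\cdots$ with $w_0$ initial and with infinitely many state labels. These labels form its trace $\tau$. An outcome $z$ {\em settles} the path if $(\tau,z)\in Z$ and, for all $k$ and $i$:
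\begin{itemize}
\item if there is no deviation edge after $w_k$, then $z=\pi(w_k)$;
\item if all deviation edges after $w_k$ are labelled $\{i\}$, then $\pi(w_k)\ge_i z$.
\end{itemize}
The ledger is {\em adequate} if every path is settled by some outcome. Adequacy plays the part that well-foundedness plays in total correctness. It is a property of sequences of tokens and mentions neither the mechanism nor any strategy.

Predicates are now sets $R\subseteq S\times W$. Write $R(s)=\{w\mid(s,w)\in R\}$ and $R[x/t]=\{(s,w)\mid(s^x_t,w)\in R\}$. For $U\subseteq W$, let $\Diamond_\ell U$ be the set of tokens with an $\ell$-edge into $U$. For loop entries and for each choice statement, define
\begin{align*}
\En(R)&=\{(s,w)\mid w\in\Diamond_sR(s)\},\\
\Ch(R)&=\{(s,w)\mid\exists a\,\bigl(w\in R(s_a)\wedge\forall b\ne a\;\,w\in\Diamond_{\Delta(a,b)}R(s_b)\bigr)\}.
\end{align*}
Identifying a guard with the predicate it defines, we have the following rules.
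\[ \begin{array}{|cr|}
\hline & \\[-1ex]
\{R[x/t]\}\,x:=t\,\{R\} & \mbox{(ass.)}\\[2ex]
\{\Ch(R)\}\,\ch_A((x_i)_{i\in A})\,\{R\} & \mbox{(choice)}\\[2ex]
\dfrac{\{P\}\gamma_1\{R'\}\quad\{R'\}\gamma_2\{R\}}{\{P\}\gamma_1;\gamma_2\{R\}} & \mbox{(comp.)}\\[3ex]
\dfrac{\{P\cap B\}\gamma_1\{R\}\quad\{P\cap\overline B\}\gamma_2\{R\}}{\{P\}\,\ite{B}{\gamma_1}{\gamma_2}\,\{R\}} & \mbox{(if)}\\[3ex]
\dfrac{P\cap B\subseteq\En(R)\quad\{R\}\gamma\{P\}}{\{P\}\,\while{B}{\gamma}\,\{P\cap\overline B\}} & \mbox{(while)}\\[3ex]
\dfrac{P\subseteq P'\quad\{P'\}\gamma\{R'\}\quad R'\subseteq R}{\{P\}\gamma\{R\}} & \mbox{(l.c.)}\\[3ex] \hline
\end{array} \]
One last rule removes the tokens. Let $Q^\pi=\{(s,w)\mid(s,\pi(w))\in Q\}$. Say that $P'$ {\em covers} $P$ if for every $(s,o)\in P$ there is an initial token $w\in P'(s)$ with $\pi(w)=o$.
\begin{quote}
(pos.)\quad If $\{P'\}\gamma\{Q^\pi\}$ is derivable over an adequate ledger and $P'$ covers $P$, infer $\{P\}\gamma\{Q\}_Z$.
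\end{quote}

The six boxed rules are best understood through invariants on configurations, in the manner of Floyd \cite{Floyd}. For a set $X$ of triples $(\kappa,s,w)$, let $X_\kappa=\{(s,w)\mid(\kappa,s,w)\in X\}$. Suppose $\kappa\ne\Lambda$, and let $\kappa'$ be the mechanism that remains after a transition from $(\kappa,s)$. We put $(\kappa,s,w)$ into $\Step(X)$ if
\begin{itemize}
\item the transition is silent, leads to state $s'$, and $(s',w)\in X_{\kappa'}$; or
\item it is a loop entry and $(s,w)\in\En(X_{\kappa'})$; or
\item it is a choice and $(s,w)\in\Ch(X_{\kappa'})$.
\end{itemize}
Call $X$ an {\em invariant for $R$} if $X\subseteq\Step(X)\cup(\{\Lambda\}\times R)$. The next lemma uses only that $\En$ and $\Ch$ are monotone, so it will also apply to the dual calculus.

\begin{lemma}[Invariants]\label{inv}
The boxed rules derive $\{P\}\gamma\{R\}$ iff some invariant $X$ for $R$ has $P\subseteq X_\gamma$. Given $X$, the derivation needs only predicates built from $P$, $R$, guards and the sets $X_\kappa$ at control points of $\gamma$ by intersection, substitution, $\En$ and $\Ch$.
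\end{lemma}
\begin{proof}
Given $X$, we derive $\{X_{E[\delta]}\}\delta\{X_{E[\Lambda]}\}$ for all contexts $E$, by induction on $\delta$. For assignments and choices, use the axiom and (l.c.). For $\delta_1;\delta_2$, apply the induction hypothesis to $\delta_1$ in the context $E[[\,];\delta_2]$ and to $\delta_2$ in $E$. For a conditional, use $X_{E[\delta]}\cap B\subseteq X_{E[\gamma_1]}$ and $X_{E[\delta]}\cap\overline B\subseteq X_{E[\gamma_2]}$. For $\delta=\while{B}{\delta'}$, let $J=X_{E[\delta]}$. Then $J\cap B\subseteq\En(X_{E[\delta';\delta]})$ and $J\cap\overline B\subseteq X_{E[\Lambda]}$. The induction hypothesis in the context $E[[\,];\delta]$ gives $\{X_{E[\delta';\delta]}\}\delta'\{J\}$, so (while) and (l.c.) apply. Finally, take $E=[\,]$ and use $X_\Lambda\subseteq R$.

For the converse, we show by induction on a derivation of $\{P\}\delta\{R\}$ that for every $E$ there is a set $Y$ with
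\[ \{E[\delta]\}\times P\ \subseteq\ Y\ \subseteq\ \Step\bigl(Y\cup(\{E[\Lambda]\}\times R)\bigr). \]
For the axioms, take $Y=\{E[\delta]\}\times P$. The rule (l.c.) follows by monotonicity. For (comp.), take the union of the sets obtained for $\gamma_1$ in $E[[\,];\gamma_2]$ and for $\gamma_2$ in $E$. For (if), add $\{E[\delta]\}\times P$ to the sets obtained for the two branches. For (while), add $\{E[\delta]\}\times P$ to the set obtained for the body in $E[[\,];\delta]$. The added triples satisfy the second inclusion by the first premise when $B$ holds, and by the form of the postcondition when it fails. For $E=[\,]$, the set $Y\cup(\{\Lambda\}\times R)$ is the required invariant.
\end{proof}

\subsection{Soundness}

Given a profile $\sigma$, a {\em labelling} assigns a token $\lambda(h)$ to each history, starting with an initial token. The token follows an $s$-edge at a loop entry in state $s$, follows a $\Delta$-edge at a deviation by $\Delta$, and is otherwise unchanged. Each infinite run thus determines a path with the same trace.

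\begin{theorem}[Soundness]\label{sound}
For every outcome space and every divergence condition, each assertion obtained by (pos.) is valid.
\end{theorem}
\begin{proof}
Let $(s,o)\in P$. Lemma \ref{inv} gives an invariant $X$ for $Q^\pi$ containing $(\gamma,s,w)$, where $w$ is initial and $\pi(w)=o$. We define a profile $\sigma$ and a labelling $\lambda$ by recursion on histories, starting from $w$, so that the last configuration of $h$ together with $\lambda(h)$ always belongs to $X$. At a loop entry, $\En$ supplies the next token. At a choice, $\Ch$ supplies a tuple $a$, which we let $\sigma$ prescribe, and a token for each $b\ne a$.

For a finite run $r$, let $\oo(r)=\pi(\lambda(r))$. For an infinite run, let $\oo(r)$ be an outcome that settles its path. Then $\oo$ is admissible. If $r$ has no deviation after $h$, then $\oo(r)=\pi(\lambda(h))$, so $v(h)=\pi(\lambda(h))$. If all its deviations after $h$ are by $\{i\}$, then $\pi(\lambda(h))\ge_i\oo(r)$. Both claims follow from (\ref{local}) for finite runs, and from the definition of settling for infinite ones. Hence $\sigma$ is an SPE with outcome $o$.
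\end{proof}

\subsection{Completeness}

As with total correctness, completeness in full generality is obtained by taking the auxiliary structure from the computation itself. Section \ref{intensional} will replace it by a fixed structure with ranks.

\begin{theorem}[Completeness]\label{complete}
For every outcome space and every divergence condition, each valid positive assertion is obtained by (pos.). The same holds for Nash equilibria after the translation of lemma \ref{nash}.
\end{theorem}
\begin{proof}
For each $(s,o)\in P$, choose an admissible $\oo$ and an SPE $\sigma$ with outcome $o$, and form the disjoint union of these games. Call a history {\em marked} if it is initial or ends with a loop entry or a deviation. The tokens are the marked histories, the initial tokens are the initial histories, and $\pi=v$. Each marked history that is not initial receives an edge from its longest marked proper prefix, labelled according to its last transition. The function $v$ changes only at deviations, so (\ref{spe}) gives (\ref{local}). Every path comes from an infinite run $r$, and $\oo(r)$ settles it by admissibility and (\ref{spe}). The ledger is therefore adequate.

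Let $X$ contain, for each history $h$, its last configuration together with its longest marked prefix. This is an invariant for $Q^\pi$, the tuples required by $\Ch$ being those that $\sigma$ prescribes. Since $X_\gamma$ covers $P$, lemma \ref{inv} completes the proof.
\end{proof}

Pauly's calculus is the case of the {\em plain} ledger. It has $W=O$, all tokens initial, $\pi$ the identity, and all edges permitted by (\ref{local}). Then $\En$ is the identity and $\Ch$ is his weakest precondition for choice. The values $v(h)$ of an SPE always form an invariant, which gives his completeness theorem. For the free condition, the plain ledger is adequate iff every sequence $o_0\ge_i o_1\ge_i\cdots$ has a $\ge_i$-lower bound, for each $i$. Indeed, a path with finitely many deviation edges is settled by its eventual promise. A path whose deviation edges are eventually all labelled $\{i\}$ otherwise needs exactly such a lower bound, and the remaining paths need nothing. This gives his soundness theorem under a weaker assumption.

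\section{An Intensional Calculus and Its Dual}
\label{intensional}

\subsection{Monitors}

A {\em Muller condition} is given by a colouring of $S$ with finitely many colours and a nonempty set $Z_F\subseteq O$ for each nonempty set $F$ of colours. It allows the outcome $z$ for a trace iff $z\in Z_F$, where $F$ is the set of colours occurring infinitely often in the trace. With one colour we get the nonempty conditions $Z\subseteq O$.

A set $Y\subseteq O$ is {\em tame} if each agent $i$ has a map $\fl_i:O\to O$ with the following property. Whenever $o_0\ge_i o_1\ge_i\cdots$ has a lower bound in $Y$, the sequence $\fl_i(o_k)$ is eventually constant, and its final value is such a lower bound. A Muller condition is tame if all its sets $Z_F$ are. Either of the following suffices for an agent $i$.
\begin{itemize}
\item Some countable $Y_0\subseteq Y$ contains a $\ge_i$-lower bound for each element of $Y$. Enumerate $Y_0$ and let $\fl_i(o)$ be its first element below $o$, if there is one. Along a descending sequence with a lower bound in $Y$, the index of $\fl_i(o_k)$ is nondecreasing and bounded.
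\item The preorder $\ge_i$ has no infinite strictly descending sequence. Let $\fl_i(o)$ be an element of $Y$ below $o$, if there is one, chosen to depend only on the equivalence class of $o$.
\end{itemize}
The first case covers Pauly's setting, every countable $Y$, and every $Y\subseteq\mathbb R^{\Ags}$ when each agent compares her own coordinate. The second covers every subset of $O^N$.

A {\em monitor} is a ledger whose edges carry priorities in a finite set $\{1,\dots,n\}$. A path is {\em even} if the largest priority occurring infinitely often on it is even. The following lemma is where the equilibrium property is converted into a parity condition.

\begin{lemma}[Monitor]\label{monitor}
Every Muller condition has a monitor $M$, first-order definable from the preferences, the colours and the sets $Z_F$, in which every outcome is the promise of an initial token and the following hold.
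\begin{enumerate}
\item Every even path is settled by some outcome.
\item Suppose the condition is tame, $\sigma$ is an SPE for an admissible outcome function, and $u$ is an initial token promising the outcome of $\sigma$. Then there is a labelling $\lambda$ starting with $u$ such that $\pi(\lambda(h))=v(h)$ for all $h$, and all infinite runs have even paths.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $Z\subseteq O$. The tokens, all initial, are the triples $(o,m,f)\in O\times\Ags\times O$. Here $o$ is the promise, $m$ is the last deviator, and the {\em floor} $f$ is a guess at an outcome below all the promises that $m$ can still bring about. The edges from $(o,m,f)$ are as follows.
\[ \begin{array}{|l|l|l|}
\hline
\mbox{label} & \mbox{target} & \mbox{priority}\\ \hline
s & (o,m,f) & 2\mbox{ if }o\in Z,\mbox{ otherwise }1\\ \hline
\{i\} & (o',i,f')\mbox{ with }o\ge_i o' & 4\mbox{ if }m\ne i\\
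& & 2\mbox{ if }m=i,\ f'=f\in Z\mbox{ and }o'\ge_i f\\
& & 3\mbox{ otherwise}\\ \hline
\Delta,\ |\Delta|\ge2 & \mbox{any token} & 4\\ \hline
\end{array} \]
There are three types of path.

(I) There are finitely many deviation edges. The token is eventually constant, and the path is even iff the final promise lies in $Z$. In that case the final promise settles it, by (\ref{local}).

(II) There are infinitely many deviation edges, and all but finitely many have the same label $\{i\}$. Priority 4 eventually disappears, and the path is even iff all but finitely many deviation edges have priority 2. In that case the floor is eventually a fixed $f\in Z$ that is $\ge_i$-below all late promises. By (\ref{local}), $f$ settles the path.

(III) Otherwise, priority 4 occurs infinitely often. The path is even, and any element of $Z$ settles it.

This proves the first claim. For the second, always promise $v(h)$. After a deviation by $\{i\}$, take the floor $\fl_i(v(h))$, and after a joint deviation take any $m$ and $f$. By (\ref{spe}), these steps are edges. On a run $r$ of type (I), the final promise is $\oo(r)\in Z$. On a run of type (II), the late promises descend, and (\ref{spe}) makes $\oo(r)\in Z$ a lower bound for them. By tameness, the floors stabilise at a lower bound in $Z$. So all paths of runs are even.

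For a general Muller condition, keep one floor $f_F$ for each $F$, and give each edge one priority $p_F$ for each $F$, computed as above from $Z_F$ and $f_F$. Consider the requirement that the sequence of priorities $p_F$ be even, where $F$ is the set of colours occurring infinitely often in the trace. It depends only on which letters of a finite alphabet occur infinitely often, so a deterministic parity automaton recognises it \cite{Thomas}. Add the state of this automaton to the token, start in its initial state, and use its priorities. On each path, the arguments above apply to the relevant $Z_F$.
\end{proof}

\subsection{Ranks and Refutations}

A {\em scale} is a set $\Omega$ of {\em ranks} with well-founded total preorders $\preceq_1,\dots,\preceq_n$ such that $\rho'\preceq_q\rho$ implies $\rho'\preceq_p\rho$ whenever $q\le p$. Tuples of ordinals, compared lexicographically on shorter and shorter initial segments, are the standard example. Write $\rho\rhd_p\rho'$ for $\rho'\prec_p\rho$ when $p$ is odd, and for $\rho'\preceq_p\rho$ when $p$ is even. Define $\blacktriangleright_p$ in the same way with odd and even exchanged.

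Suppose $\rho_k\rhd_{p_k}\rho_{k+1}$ for all $k$, and let $p$ be the largest priority occurring infinitely often. The ranks are eventually $\preceq_p$-nonincreasing, and if $p$ were odd they would decrease infinitely often. So $p$ is even. Likewise, $p$ is odd for every infinite $\blacktriangleright$-sequence.

The ledger $M\times\Omega$ has tokens $(u,\rho)$, with promises and initial tokens determined by $u$. It has an $\ell$-edge from $(u,\rho)$ to $(u',\rho')$ when $M$ has an $\ell$-edge from $u$ to $u'$, of priority $p$ say, and $\rho\rhd_p\rho'$. All its paths are even, so by lemma \ref{monitor} it is adequate. Using it in (pos.) therefore requires no reasoning about infinite paths beyond the well-foundedness of the scale.

The dual calculus has the same tokens. Let $(u,\rho)\in\Box_\ell U$ if for every $\ell$-edge from $u$ to some $u'$, of priority $p$ say, there is a rank $\rho'$ with $\rho\blacktriangleright_p\rho'$ and $(u',\rho')\in U$. The {\em dual rules} are the six boxed rules with $\En$ and $\Ch$ replaced by
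\begin{align*}
\En^-(R)&=\{(s,w)\mid w\in\Box_sR(s)\},\\
\Ch^-(R)&=\{(s,w)\mid\forall a\,\bigl(w\in R(s_a)\vee\exists b\ne a\;\,w\in\Box_{\Delta(a,b)}R(s_b)\bigr)\}.
\end{align*}
They are followed by this rule.
\begin{quote}
(neg.)\quad If the dual rules derive $\{P'\}\gamma\{\overline{Q^\pi}\}$ for some scale and $P'$ covers $P$, infer $\langle P\rangle\gamma\langle Q\rangle_Z$.
\end{quote}

\begin{lemma}[Refutation]\label{refute}
For a tame Muller condition, every assertion obtained by (neg.) is valid.
\end{lemma}
\begin{proof}
Suppose $(s,o)\in P$, and let $\sigma$ be an SPE with outcome $o$ for an admissible $\oo$. Lemma \ref{inv} gives a dual invariant $X$ for $\overline{Q^\pi}$ containing $(\gamma,s,(u,\rho))$, with $u$ initial and $\pi(u)=o$. Let $\lambda$ be the labelling from lemma \ref{monitor} that starts with $u$.

We extend a history $h$ step by step, keeping a rank $\rho$ such that the last configuration of $h$ together with $(\lambda(h),\rho)$ lies in $X$. At a silent transition the token stays the same. At a loop entry, apply $\En^-$ to the edge taken by $\lambda$. At a choice, apply $\Ch^-$ to the tuple $a$ prescribed by $\sigma$. Either we can follow $a$ with the same token, or we obtain some $b\ne a$ and apply $\Box_{\Delta(a,b)}$ to the edge that $\lambda$ takes for $b$.

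The process cannot reach a finite run $r$, for there the promise is $\oo(r)$, which satisfies $Q$. It therefore produces an infinite run whose path is even and carries an infinite $\blacktriangleright$-sequence of ranks. This is impossible.
\end{proof}

\subsection{Relative Completeness}

Our assertion language is LFP with equality over the given interpretation, enlarged by a sort for outcomes and by symbols for the preferences, the colours and the sets $Z_F$. Finite sets, such as the agents and the control points, are treated as finite sorts. The colours are assumed to depend on finitely many variables.

A derivation is {\em intensional} if its predicates and its scale are given by formulas, tokens being tuples of additional variables. Since $M$ is definable, $\En$, $\Ch$ and their duals act on formulas. The side conditions are inclusions, covering, and the scale axioms, and all of these are LFP sentences. For well-foundedness, one says that the least set containing each element whose predecessors it contains is the whole domain. An intensional derivation is thus a finite object that is checked against the LFP theory of the interpretation.

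The next lemma supplies the scales. It is the signature construction of \cite{SE}, combined with the stage comparison theorem \cite{Moschovakis,Kreutzer}.

\begin{lemma}[Scales]\label{scales}
Let $\Psi$ be a monotone $n$-ary operation on the subsets of a set, and let $Y=\theta_nX_n\cdots\theta_1X_1.\,\Psi(X_1,\dots,X_n)$, where each $\theta_p$ is $\mu$ or $\nu$. Then $Y$ carries a scale such that $\xi\in\Psi(N_1(\xi),\dots,N_n(\xi))$ for all $\xi\in Y$, where
\[ N_p(\xi)=\begin{cases}\{\eta\in Y\mid\eta\prec_p\xi\}&\mbox{if }\theta_p=\mu,\\ \{\eta\in Y\mid\eta\preceq_p\xi\}&\mbox{if }\theta_p=\nu.\end{cases} \]
If $\Psi$ is given by an LFP formula positive in the $X_p$, the scale is LFP-definable, uniformly in any parameters.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $H(X_n)$ be the result of taking the inner $n-1$ fixed points. If $\theta_n=\nu$, then $Y=H(Y)$. Let $\preceq_n$ relate all pairs, and apply the induction hypothesis with $X_n=Y$.

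If $\theta_n=\mu$, let $H^\alpha=H(H^{<\alpha})$, where $H^{<\alpha}=\bigcup_{\beta<\alpha}H^\beta$. For $\xi\in Y$, let $|\xi|$ be the least $\alpha$ with $\xi\in H^\alpha$. The induction hypothesis with $X_n=H^{<\alpha}$ gives preorders $\preceq^\alpha_p$ on $H^\alpha$. Let $\preceq_n$ compare stages. For $p<n$, put $\eta\preceq_p\xi$ iff $|\eta|<|\xi|$, or $|\eta|=|\xi|=\alpha$ and $\eta\preceq^\alpha_p\xi$. This is a scale. For $|\xi|=\alpha$, we have $N_n(\xi)=H^{<\alpha}$, and $N_p(\xi)$ contains the corresponding set for $\preceq^\alpha_p$. Monotonicity gives the required membership.

For definability, note that $\preceq_n$ is the least relation $\trianglelefteq$ on $Y$ satisfying the positive recursion
\[ \xi\trianglelefteq\eta\iff\xi\in H\bigl(\{\xi'\in Y\mid\eta\notin H(\{\eta'\in Y\mid\xi'\ntrianglelefteq\eta'\})\}\bigr). \]
Indeed, if $\preceq_n$ is substituted on the right, the inner set is $H^{<|\xi'|}$ and the outer set is $H^{<|\eta|}$, so $\preceq_n$ is a solution. Every solution contains $\preceq_n$, by induction on $|\xi|$. Hence $H^{<|\xi|}$ is definable from $\xi$, and so are the preorders $\preceq^{|\xi|}_p$, by the uniformity in the induction hypothesis.
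\end{proof}

\begin{theorem}[Relative Completeness]\label{main}
Let $Z$ be a tame Muller condition with monitor $M$, over any interpretation.
\begin{enumerate}
\item A positive assertion is valid iff it is obtained by (pos.) over $M\times\Omega$ for some scale $\Omega$. A negative assertion is valid iff it is obtained by (neg.).
\item If $P$ and $Q$ are LFP-definable, then so is $\wpre(\gamma,Q,Z)$, and the derivations can be taken to be intensional.
\end{enumerate}
For Nash equilibria, translated by lemma \ref{nash}, both statements hold for every Muller condition.
\end{theorem}
\begin{proof}
Soundness is given by theorem \ref{sound} and lemma \ref{refute}. For completeness, a {\em position} is a triple $(\kappa,s,u)$ of a control point, a state and a token of $M$. As before, let $\kappa'$ be the mechanism remaining after a transition. Put the position into $\Phi(X_1,\dots,X_n)$ if one of the following holds.
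\begin{itemize}
\item $\kappa=\Lambda$ and $(s,\pi(u))\in Q$.
\item The transition is silent, leads to $s'$, and $(\kappa',s',u)\in X_1$.
\item It is a loop entry, and some edge $u\mv{s}u'$, of priority $p$ say, has $(\kappa',s,u')\in X_p$.
\item It is a choice, and there is $a$ with $(\kappa',s_a,u)\in X_1$ such that for each $b\ne a$ some edge $u\mv{\Delta(a,b)}u'$, of priority $p$ say, has $(\kappa',s_b,u')\in X_p$.
\end{itemize}
Let $V=\theta_nX_n\cdots\theta_1X_1.\,\Phi$, where $\theta_p$ is $\nu$ for even $p$ and $\mu$ for odd $p$. Give $V$ the scale of lemma \ref{scales}, and let
\[ X=\{(\kappa,s,(u,\rho))\mid(\kappa,s,u)\in V,\ \rho\in V,\ (\kappa,s,u)\preceq_1\rho\}. \]
We claim that $X$ is an invariant for $Q^\pi$ over $M\times V$. Let $\xi=(\kappa,s,u)\preceq_1\rho$, and use $\xi\in\Phi(N_1(\xi),\dots,N_n(\xi))$. Terminal positions satisfy $Q$. A successor $\eta$ reached without an edge lies in $N_1(\xi)$, so $\eta\preceq_1\rho$ and the token can stay as it is. A successor $\eta$ reached by an edge of priority $p$ satisfies $\xi\rhd_p\eta$. Since $\xi\preceq_p\rho$, also $\rho\rhd_p\eta$, and we take $\eta$ itself as the new rank. This proves the claim.

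The complement $\overline V$ is the nested fixed point, with $\mu$ and $\nu$ exchanged, of the dual operation $\overline{\Phi(\overline{X_1},\dots,\overline{X_n})}$. That operation has $\overline Q$ in place of $Q$, and its clauses have exactly the quantifier patterns of $\En^-$ and $\Ch^-$. The same argument, with $\blacktriangleright$ in place of $\rhd$, therefore gives a dual invariant $X^-$ for $\overline{Q^\pi}$ whose scale is $\overline V$.

Now let $u$ be initial. If $(\gamma,s,u)\in V$, then $X$, lemma \ref{inv} and theorem \ref{sound} show that $(s,\pi(u))\in\wpre(\gamma,Q,Z)$. If $(\gamma,s,u)\in\overline V$, then $X^-$ and lemmas \ref{inv} and \ref{refute} show the opposite. Hence
\begin{equation}\label{wp}
(s,\pi(u))\in\wpre(\gamma,Q,Z)\iff(\gamma,s,u)\in V.
\end{equation}
Every outcome is promised by an initial token. So $X_\gamma$ covers $P$ when the positive assertion is valid, and $X^-_\gamma$ covers $P$ when the negative one is. This proves the first statement.

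For the second, restrict states to the finitely many variables on which $\gamma$, $P$, $Q$ and the colours depend, so that positions are tuples. Then $\Phi$ and its dual are given by positive LFP formulas. Hence $V$, $\overline V$, their scales, $X$ and $X^-$ are all definable. The claim follows from (\ref{wp}) and the last part of lemma \ref{inv}. Finally, $O^N$ and its preferences are first-order definable from those of $O$, and $Z^N$ is always a tame Muller condition.
\end{proof}

\section{Applying the Calculus: Two Mechanisms}
\label{apps}

\subsection{A Descending Mechanism}

Let $D=O$ be a linear order without a greatest element, and let two agents both prefer larger outcomes. Consider the mechanism
\[ \gamma_\downarrow:\qquad \ch_{\{1,2\}}(y_1,y_2);\ \while{\,y_1<x\wedge y_2\le x\,}{\bigl(x:=y_1;\ \ch_{\{1,2\}}(y_1,y_2)\bigr)}. \]
Let $B$ be its guard, let $P$ be $o=x$, and let $Q$ be $(y_1\ge x\to o=x)\wedge(y_1<x\to o=y_2)$. Thus agent 1 may accept $x$ or try to lower it, and if she tries, agent 2 may end the game with any outcome above $x$.

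Over the plain ledger, take the loop invariant
\[ J:\qquad (B\to o=y_1)\wedge(\neg B\to Q). \]
We have $P\subseteq\Ch(J)$, by prescribing $y_1=y_2=x$. Agent 2 cannot change the promise, agent 1 can only keep or lower it, and $J$ provides a promise after every joint deviation. Also $J\cap B\subseteq P[x/y_1]$ and $J\cap\overline B\subseteq Q$. So Pauly's rules derive $\{P\}\gamma_\downarrow\{Q\}$ over every such order.

\begin{lemma}[Descent]\label{descent}
For the free condition, $\{P\}\gamma_\downarrow\{Q\}_O$ is valid iff every descending sequence in $D$ has a lower bound.
\end{lemma}
\begin{proof}
If the lower bounds exist, the plain ledger is adequate and the derivation above applies. Conversely, let $x_0>x_1>\cdots$, and take an SPE from a state with $x=x_0$. Consider any choice at which $x=x_k$. If $y_1<x$ were prescribed, agent 2 could obtain arbitrarily large outcomes. So $y_1\ge x$ is prescribed, and the value there is $x_k$. If $y_2>x$ were prescribed, agent 1 would gain by playing $x_{k+1}$. So $y_2\le x$ is prescribed. Agent 1 can therefore run through the entire sequence on her own, and by (\ref{spe}) the outcome of that run is at most $x_k$ for every $k$.
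\end{proof}

In particular, Pauly's rules are unsound over $\mathbb Z$ and over $\mathbb R$, so his assumption of a worst outcome cannot simply be deleted.

To see ranks at work, take $D=\mathbb N$, $O=\mathbb N\cup\{\infty\}$ and $Z=\{\infty\}$. Both agents would now like the game to go on forever. Use ranks $(\alpha,\beta)\in\mathbb N^2$, where $\preceq_1$ is lexicographic, $\preceq_2$ and $\preceq_3$ compare $\alpha$, and $\preceq_4$ relates all pairs. Strengthen $P$ by $\alpha>x$, and strengthen $J$ by $B\to(\alpha>y_1\wedge\beta>0)$. After a deviation, take the rank $(y_1+1,1)$ if $B$ holds and $(0,0)$ otherwise. This lowers $\alpha$, as priorities 2, 3 and 4 all permit. At a loop entry, lower $\beta$. The derivation goes through, so stopping at once is still an equilibrium outcome.

The same mechanism shows that tameness cannot be omitted from theorem \ref{main}, whatever rules one adopts.

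\begin{theorem}[No Uniform Relative Completeness]\label{nologic}
Suppose that derivability in a calculus depends on the interpretation and its preferences only through their theory in $L_{\infty\omega}$, for instance through their first-order or LFP theory. Then the calculus is not sound and complete for all interpretations. This holds already for positive assertions with quantifier-free pre- and postconditions, two agents with the same total preference, and the free condition.
\end{theorem}
\begin{proof}
Let $D_1=\mathbb Q$, and let $D_2$ consist of $\omega_1$ copies of $\mathbb Q$ arranged in descending order. Both are dense linear orders without endpoints. By the back-and-forth argument, they satisfy the same sentences of $L_{\infty\omega}$. They also satisfy the same LFP sentences, since the stages of a fixed point are uniformly definable in $L_{\infty\omega}$. Every countable subset of $D_2$ has a lower bound, which fails in $D_1$. By lemma \ref{descent}, $\{P\}\gamma_\downarrow\{Q\}_O$ is valid over $D_2$ and invalid over $D_1$, but the calculus derives it over both or over neither.
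\end{proof}

\subsection{A Mechanism That Plays Parity Games}

We now work over standard arithmetic and ask how hard validity is. A {\em computable game} is given by computable functions $\mathit{next}:\mathbb N^3\to\mathbb N$ and $\mathit{pri}:\mathbb N\to\{\bot,0,1,2\}$. At position $g$, Even names a number $a$, then Odd names a number $b$, and play moves to $\mathit{next}(g,a,b)$. Even wins if $\bot$ never occurs and the largest priority occurring infinitely often is even.

Let $\Gamma_1$, $\Gamma_2$ and $\Gamma_3$ be the classes of sets many-one reducible to Even's winning region in such a game, with priorities other than $\bot$ taken from $\{2\}$, $\{1,2\}$ and $\{0,1,2\}$ respectively. These are the levels $\nu$, $\nu\mu$ and $\nu\mu\nu$ of arithmetic with fixed points. Each has a complete set, and $\Sigma^1_1=\Gamma_1\subsetneq\Gamma_2\subsetneq\Gamma_3$ \cite{Lubarsky,Bradfield}. Allowing arithmetical tests in the games does not change the classes, since a test can be replaced by its finite evaluation game.

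\begin{theorem}[Complexity]\label{complexity}
Fix an arithmetically definable outcome space. The set of valid positive assertions with first-order $P$ and $Q$ belongs to
\begin{enumerate}
\item $\Gamma_1$ if $Z=O$ and some outcome is worst for all agents;
\item $\Gamma_2$ if $Z=\{d\}$;
\item $\Gamma_3$ if $Z=O$.
\end{enumerate}
In each case there is a computable outcome space for which the set is complete for the class. Hardness holds for a fixed postcondition and a fixed mechanism with perfect information and four agents.
\end{theorem}
\begin{proof}
We begin with the upper bounds. In case 1, validity means that there is a suitable invariant over the plain ledger, and this is a $\Sigma^1_1$ statement. In the other cases, $Z$ is countable and hence tame, so (\ref{wp}) applies. By the correspondence between nested fixed points and parity games \cite{EJ}, $V$ is Even's winning region in the game described by $\Phi$. There Even picks $a$ and the edges, Odd picks $b$, and steps without an edge have priority 1. An initial move by Odd selects an element of $P$.

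If $Z=O$, all loop entries have priority 2, so priority 1 can be raised to 2. The remaining priorities $2,3,4$ can be renamed $0,1,2$. If $Z=\{d\}$, Even loses nothing by always using the floor $d$. An edge of priority 3 then leads to a promise $o\not\ge_m d$, and only priorities 1 and 3 can follow until the next 4. So replacing 3 by 1 and 4 by 2 does not change the winner.

For hardness, let $O=\mathbb Z^4$, with agent $i$ comparing the $i$th coordinate. In case 1 add a worst outcome $-\infty$, and in case 2 let $d=(1,1,0,0)$. Take a computable game whose winning region is complete for the class. The mechanism keeps a position $g$, a counter $k$ that starts at 0, and an {\em active} agent $m\in\{1,2\}$. Round $t=0,1,\dots$ proceeds as follows.
\begin{itemize}
\item[(i)] If $\mathit{pri}(g)=\bot$, stop with outcome $(1,1,0,t)$.
\item[(ii)] Agent 4 may stop with outcome $(1,1,0,t)$.
\item[(iii)] Agent 3 may stop with outcome $(1,1,0,t)$, or else names $a$.
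\item[(iv)] Agent $m$ may stop with outcome $(-k,-k,0,t)$, or else names $b$.
\item[(v)] If $\mathit{pri}(g)=1$, increase $k$ by 1. If $\mathit{pri}(g)=2$, replace $m$ by $3-m$. Then replace $g$ by $\mathit{next}(g,a,b)$.
\end{itemize}
This can be programmed in MPL, reading a chosen 0 as ``stop'' and $j+1$ as the number $j$. The postcondition reads the outcome off the final state. We claim that $(0,0,0,0)$ is an SPE outcome from the initial position $g$ iff Even wins from $g$.

Suppose that $\sigma$ is an SPE with this outcome. The run that follows $\sigma$ after any history is finite, since otherwise agent 4 could obtain arbitrarily large payoffs by stopping late. Hence every $v(h)$ is one of the listed vectors, and its first two coordinates are equal. Call a history {\em regular} if agents 3 and 4 have not deviated in it. A deviation by agent 1 or 2 cannot increase the common coordinate, so that coordinate is at most 0 at every regular history $h$. The run following $\sigma$ after $h$ must then stop in (iv). Writing $k(h)$ for the current counter, we obtain
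\[ v(h)_1=v(h)_2\le-k(h). \]
In particular, no regular history stops in (i), (ii) or (iii). Agent 3's strategy thus gives Even a strategy that avoids $\bot$, which settles case 1.

Consider a play consistent with this strategy in which priority 2 occurs only finitely often, and let $r$ be the corresponding regular run. From some point on, a single agent $m$ is active and only she deviates. By (\ref{spe}), $\oo(r)_m\le-k(h)$ for all sufficiently long prefixes $h$ of $r$. In case 2 this is impossible, as $\oo(r)_m=1$. In case 3 it bounds the counter, so priority 1 occurs only finitely often. Even's strategy is therefore winning.

Conversely, fix a winning strategy for Even, and call a history {\em loyal} if agent 3 has followed it so far. Define $\sigma$ as follows. Agent 4 never stops. At loyal histories, agent 3 follows the strategy and the active agent stops. At other histories, agent 3 stops and the active agent names 0. In case 2, infinite runs have outcome $d$. In the other cases, give them the outcome $(-k^*,-k^*,0,0)$, where $k^*$ is the final value of the counter if it stabilises, and 0 otherwise. The outcome of $\sigma$ is $(0,0,0,0)$.

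It suffices to check (\ref{spe}) at histories ending at a choice. Agent 3 always receives 0. Following $\sigma$ always terminates, and agent 4 can only bring the end forward, which does not help her. At a history that is not loyal, agents 1 and 2 receive 1, the most that any run gives them. At a loyal history with counter $k$, they receive $-k$. If one of them deviates, the history stays loyal and avoids $\bot$. If the resulting run is finite, it stops in (iv) with a counter of at least $k$. If it is infinite, the deviator is active forever, since the other agent would stop, and so priority 2 occurs only finitely often. As Even's strategy is winning, this can happen only in case 3, and then the counter stabilises at some $k^*\ge k$. No deviation is profitable, and $\sigma$ is an SPE.
\end{proof}

After coding outcomes by natural numbers, case 1 lies within the setting of \cite{Pauly}. It exhibits a weakest precondition that is $\Sigma^1_1$-complete, and hence not first-order definable. Moreover, no sound calculus whose theorems are recursively enumerable relative to true arithmetic can be complete, since its theorems form a hyperarithmetical set. Cases 2 and 3 show that something like ranks is unavoidable. A proof method consisting only of invariants on natural numbers with arithmetical verification conditions would put validity in $\Sigma^1_1$.

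\section{Conclusions}

Hoare's rules remain complete for equilibria under arbitrary preference preorders and divergence conditions, once the promised outcome is accompanied by a suitable token. Nash equilibria require only a change of outcome space. For tame Muller conditions, tokens can be taken from a fixed monitor and a scale, fixed-point formulas suffice as assertions, and unwanted equilibria can be refuted by rules of the same shape.

Some cases remain open. Outside tame Muller conditions, our completeness theorem relies on the semantic requirement of adequacy, and we have no refutation calculus. Theorem \ref{nologic} rules out a uniform solution relative to LFP, but particular conditions such as mean payoff may well have monitors of their own. Mixed strategies are not treated here. For them, the requirement that every path be settled would have to be replaced by a probabilistic one.

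\end{document}
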